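\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\p}{\partial}
\newcommand{\db}{\overline\partial}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HS}{\mathfrak{S}_2}
\newcommand{\Hb}{\overline{H}{}^2}
\newcommand{\la}{\lambda}
\newcommand{\vf}{\varphi}
\newcommand{\La}{\langle}
\newcommand{\Ra}{\rangle}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\newcommand{\entrylabel}[1]{\mbox{#1}\hfill}
\newenvironment{entry}
{\begin{list}{X}{\renewcommand{\makelabel}{\entrylabel}%
 \setlength{\labelwidth}{55pt}\setlength{\leftmargin}{\labelwidth}%
 \addtolength{\leftmargin}{\labelsep}\setlength{\itemsep}{4pt}}}
{\end{list}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

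\begin{document}

\title[Similarity via one subharmonic function]{Similarity to the backward shift via one subharmonic function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Kwon--Treil curvature criterion for a contraction to be similar to the backward shift. The mean value inequality for one explicit subharmonic function replaces the corona-type theorems used in earlier proofs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}

\begin{entry}
\item[$\D$, $\T$] the open unit disk and its boundary;
\item[$\p$, $\db$, $\Delta$] $\p=\p/\p z$, $\db=\p/\p\bar z$, and $\Delta=\p\db$;
\item[$|\cdot|$, $|\cdot|_{\HS}$] pointwise norm of a vector- or operator-valued function, and pointwise Hilbert--Schmidt norm;
\item[$L^2_E$] square integrable functions on $\T$ (with normalized arc length) taking values in a Hilbert space $E$; the norm and the inner product are $\|\cdot\|_2$ and $\La\cdot,\cdot\Ra_2$;
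\item[$H^2_E$, $H^2_n$] the functions $\sum_{k\ge0}z^ka_k$ in $L^2_E$, and the same for $E=\C^n$;
\item[$\Hb_E$] the functions $\sum_{k\ge0}\bar z^ka_k$ in $L^2_E$; the series extends them antianalytically to $\D$;
\item[$b_a$] the involution $b_a(z)=(a-z)/(1-\bar az)$ of $\D$.
\end{entry}

Hilbert spaces are complex and separable, and inner products are linear in the first argument. For operator-valued functions, smoothness refers to the operator norm.

\setcounter{section}{-1}

\section{Introduction and main result}

This note is about operators whose eigenvectors span the space and depend analytically on the eigenvalue. M.~J.~Cowen and R.~G.~Douglas \cite{CD} showed how to read off the unitary equivalence class of such an operator from its bundle of eigenvectors. Similarity is harder to detect. The basic test case is similarity to the backward shift $S^*_Ef=(f-f(0))/z$ on $H^2_E$, whose eigenvectors with eigenvalue $\la\in\D$ are the functions $e/(1-\la z)$, $e\in E$. We write $S^*_n$ if $E=\C^n$.

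For contractions, M.~Uchiyama \cite{U} gave a criterion in terms of holomorphic frames, and H.-K.~Kwon and S.~Treil \cite{KT} gave one in terms of curvature; see \cite{DKT} for an extension to Bergman shifts. The proofs of the curvature criterion that we know of all pass through a corona-type theorem in $H^\infty$. The original one uses the theorem of S.~Treil and B.~D.~Wick \cite{TW} on bounded analytic projections, followed by inner-outer factorization. The later proof of K.~Ji, S.~Ji, H.-K.~Kwon and J.~Xu \cite{JJKX} uses the Fuhrmann--Vasyunin matrix corona theorem.

We show that this passage is unnecessary. The curvature condition makes an explicit function subharmonic, and the mean value inequality for that function bounds the powers of the adjoint operator from below. Similarity then follows from the Wold decomposition. The subharmonic function is a pointwise version of an integral estimate from \cite{TW}; Section~\ref{s4} describes what is borrowed.

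Throughout, $T$ is an operator on a Hilbert space $H$ such that
\begin{enumerate}
\item[(A1)] $\|T\|\le1$;
\item[(A2)] the dimension of $\ker(T-\la I)$ does not depend on $\la\in\D$;
\item[(A3)] the subspaces $\ker(T-\la I)$, $\la\in\D$, span a dense subset of $H$;
\item[(A4)] near each point of $\D$ there is an analytic operator-valued function $\Gamma$ with left invertible values and $\ran\Gamma(\la)=\ker(T-\la I)$.
\end{enumerate}
We call such a $\Gamma$ a \emph{local frame}. A \emph{bundle map} between two eigenvector bundles is a holomorphic map that sends the fiber over each $\la$ linearly into the fiber over the same $\la$.

Here is the result to be proved, \cite[Theorem 0.1]{KT}.

\begin{thm}[Kwon--Treil]\label{t0.1}
Suppose that $T$ satisfies {\rm(A1)--(A4)} and $\dim\ker(T-\la I)=n<\infty$. Denote by $\Pi(\la)$ the orthogonal projection onto $\ker(T-\la I)$, and put
\[
\kappa(z):=|\p\Pi(z)|^2_{\HS}-\frac{n}{(1-|z|^2)^2},\qquad z\in\D.
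\]
Then the four conditions below are equivalent.
\begin{enumerate}
\item $T=AS^*_nA^{-1}$ for an invertible operator $A:H^2_n\to H$.
\item There are a bijective bundle map $\Psi$ from the eigenvector bundle of $S^*_n$ onto that of $T$ and a constant $c>0$ such that
\[
c^{-1}\|f\|_2\le\|\Psi(f)\|\le c\|f\|_2,\qquad f\in\ker(S^*_n-\la I),\quad\la\in\D.
\]
\item $\Delta\vf\ge\kappa$ in $\D$ for some bounded subharmonic function $\vf$.
\item $\kappa(z)(1-|z|)\,dxdy$ is a Carleson measure, and $\kappa(z)^{1/2}\le C/(1-|z|)$ in $\D$ for some constant $C$.
\end{enumerate}
\end{thm}

\begin{rem}
The function $\kappa$ is nonnegative by Lemma~\ref{l1.2} below. Condition (3) may be read either pointwise, for $C^2$ functions, or in the sense of distributions: we produce a smooth $\vf$, and we use only the distributional inequality.
\end{rem}

\begin{rem}
The implications (1)$\implies$(2)$\implies$(4)$\implies$(3) are routine, and Section~\ref{s2} proves them along the lines of \cite{KT}. The new argument is the proof of (3)$\implies$(1) in Section~\ref{s3}. Apart from basic facts about subharmonic functions, we quote only the Wold decomposition and an elementary reformulation of the definition of a Carleson measure.
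\end{rem}

\section{Preliminaries}

The material of this section is standard, compare \cite{KT,JJKX}. We include the proofs.

\subsection{Projections onto analytic families of subspaces}

\begin{lm}\label{l1.1}
Let $F$ be an analytic function whose values are left invertible operators, let $P$ be the orthogonal projection onto $\ran F$, and let $Q:=I-P$. Then $P$ is smooth and
\begin{equation}\label{1.1}
\p P=QF'(F^*F)^{-1}F^*=Q(\p P)P.
\end{equation}
If $F$ has finite rank, then $|\p P|^2_{\HS}=\Delta\ln\det F^*F$.
\end{lm}

\begin{proof}
Put $G=F^*F$. Differentiating $P=FG^{-1}F^*$ and using $F^*P=F^*$, we get \eqref{1.1}. In the finite rank case
\[
\Delta\ln\det G=\db\tr(G^{-1}F^*F')=\tr\bigl(G^{-1}(F')^*QF'\bigr),
\]
and by \eqref{1.1} the right side equals $\tr\bigl((\p P)^*\p P\bigr)$.
\end{proof}

\subsection{The defect bundle and its curvature}\label{s1.2}

Let $D:=(I-T^*T)^{1/2}$, and let $E$ be the closure of $\ran D$. If $\Gamma$ is a local frame, then $T\Gamma(z)=z\Gamma(z)$, so $F:=D\Gamma$ satisfies
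\begin{equation}\label{1.2}
F^*F=(1-|z|^2)\,\Gamma^*\Gamma.
\end{equation}
Hence $F$ has left invertible values, and Lemma~\ref{l1.1} applies to
\[
P(z):=\text{the orthogonal projection of $E$ onto }D\ker(T-zI).
\]

\begin{lm}\label{l1.2}
If $\dim\ker T=n<\infty$, then $\kappa=|\p P|^2_{\HS}$.
\end{lm}

\begin{proof}
Apply $\Delta\ln\det$ to both sides of \eqref{1.2}. Then use Lemma~\ref{l1.1} for $F$ and for $\Gamma$, together with $\Delta\ln(1-|z|^2)=-(1-|z|^2)^{-2}$.
\end{proof}

\subsection{Vectors as antianalytic functions}

Comparing Fourier coefficients, we see that
\begin{equation}\label{1.3}
\Bigl\La y,\frac{e}{1-\la\bar z}\Bigr\Ra_2=\La y(\la),e\Ra,\qquad y\in\Hb_E,\quad e\in E,\quad\la\in\D.
\end{equation}
With $x\in H$ we associate, as in the usual functional model \cite{SNF}, the function
\[
h_x(z):=\sum_{j\ge0}\bar z^jDT^jx.
\]
If $Tu=\la u$ with $\la\in\D$, then $h_u(z)=Du/(1-\la\bar z)$.

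\begin{lm}\label{l1.3}
For every $x\in H$ we have $T^kx\to0$, $\|h_x\|_2=\|x\|$, and
\begin{equation}\label{1.4}
P(z)h_{T^{*k}x}(z)=\bar z^kP(z)h_x(z),\qquad z\in\D,\quad k\ge0.
\end{equation}
\end{lm}

\begin{proof}
The convergence $T^kx\to0$ holds for eigenvectors with eigenvalues in $\D$, hence for all $x$ by (A1) and (A3). So the series
$\sum_j\|DT^jx\|^2=\sum_j(\|T^jx\|^2-\|T^{j+1}x\|^2)$ has sum $\|x\|^2$. For $u\in\ker(T-\la I)$, polarization and \eqref{1.3} give $\La x,u\Ra=\La h_x(\la),Du\Ra$. Since $\La T^{*k}x,u\Ra=\bar\la^k\La x,u\Ra$, the vector $h_{T^{*k}x}(\la)-\bar\la^kh_x(\la)$ is orthogonal to every such $Du$. This is \eqref{1.4}.
\end{proof}

\section{From similarity to the curvature conditions}\label{s2}

To get (1)$\implies$(2), restrict $A$ to the eigenspaces of $S^*_n$.

Recall that a positive measure $\nu$ on $\D$ is \emph{Carleson} if $\nu\{z:|z-\zeta|<t\}\le Ct$ for all $\zeta\in\T$ and $t>0$. This holds if and only if the integrals $\int(1-|a|^2)|1-\bar az|^{-2}\,d\nu(z)$, $a\in\D$, are bounded \cite[Ch.~VI, Lemma~3.3]{G}. Since $1-|b_a(z)|^2=(1-|a|^2)(1-|z|^2)|1-\bar az|^{-2}$, condition (4) is equivalent to the pair of estimates
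\begin{equation}\label{2.1}
\sup_{a\in\D}\iint_\D(1-|b_a|^2)\,\kappa\,dxdy<\infty,\qquad
\sup_{a\in\D}\,(1-|a|^2)^2\kappa(a)<\infty.
\end{equation}

Let us prove (2)$\implies$(4). The formula $\Gamma(\la)e:=\Psi\bigl(e/(1-\la z)\bigr)$, $e\in\C^n$, defines a frame on all of $\D$. By (2) and \eqref{1.2}, the function $F=D\Gamma$ satisfies $c^{-2}I\le F^*F\le c^2I$. Therefore \eqref{1.1} and Lemma~\ref{l1.2} give $\kappa\le c^2|F'|^2_{\HS}$. Fix $a\in\D$ and write $F\circ b_a=\sum_kF_kz^k$. Then $\sum_k|F_k|^2_{\HS}\le\sup_\D|F|^2_{\HS}\le nc^2$, while
\begin{gather*}
\iint_\D(1-|b_a|^2)|F'|^2_{\HS}\,dxdy=\pi\sum_k\frac{k}{k+1}|F_k|^2_{\HS},\\
(1-|a|^2)^2|F'(a)|^2_{\HS}=|F_1|^2_{\HS}.
\end{gather*}
Both estimates in \eqref{2.1} follow.

For (4)$\implies$(3), consider the Green potential
\[
\vf(a):=\frac2\pi\iint_\D\ln|b_a(z)|\,\kappa(z)\,dxdy\le0.
\]
Where $|b_a|\ge1/2$ we have $-\ln|b_a|\le1-|b_a|^2$, so this part of the integral is bounded by the first estimate in \eqref{2.1}. By the second estimate and the M\"obius invariance of $(1-|z|^2)^{-2}dxdy$, the remaining part is at most a constant times $\iint_{|z|<1/2}\ln(1/|z|)\,dxdy$ in absolute value. Thus $\vf$ is a bounded subharmonic function with $\Delta\vf=\kappa$. It is smooth because $\kappa$ is.

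\section{A bounded potential implies similarity}\label{s3}

By Lemma~\ref{l1.2} we have $|\p P|^2\le\kappa$. Hence (3)$\implies$(1) is a special case of the next theorem. As in \cite{KT}, this step does not need the eigenspaces to be finite-dimensional.

\begin{thm}\label{t3.1}
Let $T$ satisfy {\rm(A1)--(A4)}, and let $P$ be as in Section~\ref{s1.2}. Assume that $\Delta\vf\ge|\p P|^2$ in the sense of distributions for a subharmonic function $\vf$ on $\D$ with $0\le\vf\le K$. Put $C:=2+2e^{2K+2}$. Then
\begin{equation}\label{3.1}
\|x\|\le C\|T^{*k}x\|,\qquad x\in H,\quad k\ge0,
\end{equation}
and $T=AS^*_{\ker T}A^{-1}$ for an invertible operator $A$ with $\|A\|\,\|A^{-1}\|\le C$.
\end{thm}

\subsection{The subharmonic function}

In the next two lemmas $P$ is any smooth function whose values are orthogonal projections in $E$, $Q:=I-P$, and $\vf$ is a smooth real function such that
\begin{equation}\label{3.2}
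\p P=Q(\p P)P,\qquad\Delta\vf\ge|\p P|^2,\qquad\vf\ge0.
\end{equation}

\begin{lm}\label{l3.2}
Let \eqref{3.2} hold in an open set, and let $g$ be an analytic and $h$ an antianalytic $E$-valued function there. Then $e^{2\vf}|Ph|^2$ and
\[
B:=(1+2e^{2\vf})\bigl(|Qg|^2+|Ph|^2\bigr)-2\re\La g,Ph\Ra
\]
are subharmonic.
\end{lm}

\begin{proof}
Put $s=Qg$ and $v=Ph$. Taking adjoints in \eqref{3.2} gives $\db P=P(\db P)Q$, so
\begin{alignat*}{2}
\p s&=Qg'-(\p P)g,\qquad&\db s&=-(\db P)s,\\
\p v&=(\p P)v,\qquad&\db v&=P\db h+(\db P)h.
\end{alignat*}
Thus $s,\p s,\p v$ take values in $\ran Q$, and $v,\db s,\db v$ take values in $\ran P$. By orthogonality,
\[
\db|s|^2=\La s,\p s\Ra,\qquad\p|v|^2=\La v,\db v\Ra,\qquad\db\La g,v\Ra=\La s,\p v\Ra.
\]
For any smooth $a$ and $b$, the product rule gives
\[
\p\La a,\p b\Ra-\db\La a,\db b\Ra=\La\p a,\p b\Ra-\La\db a,\db b\Ra.
\]
We apply this to the pairs $(s,s)$, $(v,v)$ and $(s,v)$. Each time one of the two inner products on the left vanishes identically, and we obtain
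\begin{gather*}
\Delta|s|^2=|\p s|^2-|\db s|^2,\qquad\Delta|v|^2=|\db v|^2-|\p v|^2,\\
\Delta\La g,v\Ra=\La\p s,\p v\Ra-\La\db s,\db v\Ra.
\end{gather*}
Completing squares,
\[
\Delta\bigl(|s|^2+|v|^2-2\re\La g,v\Ra\bigr)=|\p s-\p v|^2+|\db s+\db v|^2-2|\db s|^2-2|\p v|^2.
\]
The weight pays for the two negative terms. Indeed, $|\db s|^2\le(\Delta\vf)|s|^2$, $|\p v|^2\le(\Delta\vf)|v|^2$ and $e^{2\vf}\ge1$, so
\begin{align*}
\Delta(e^{2\vf}|s|^2)&=e^{2\vf}\bigl(|\p s+2(\p\vf)s|^2+2(\Delta\vf)|s|^2-|\db s|^2\bigr)\ge|\db s|^2,\\
\Delta(e^{2\vf}|v|^2)&=e^{2\vf}\bigl(|\db v+2(\db\vf)v|^2+2(\Delta\vf)|v|^2-|\p v|^2\bigr)\ge|\p v|^2.
\end{align*}
The second line is the first assertion. Adding twice these two lines to the preceding identity gives $\Delta B\ge0$.
\end{proof}

\subsection{An estimate on the circle}

\begin{lm}\label{l3.3}
Let \eqref{3.2} hold in a neighborhood of $\overline\D$, and let $1+2e^{2\vf}\le M$ on $\T$. If $h$ is a finite sum
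\[
h(z)=\sum_j\frac{e_j}{1-\la_j\bar z},\qquad\la_j\in\D,\quad e_j\in\ran P(\la_j),
\]
then $\|Qh\|_2\le M\|Ph\|_2$, and consequently $\|h\|_2\le(1+M)\|Ph\|_2$.
\end{lm}

\begin{proof}
Let $g$ be an $E$-valued analytic polynomial with $g(0)=0$. Then $B(0)\ge0$, so the mean of $B$ over $\T$ is nonnegative by Lemma~\ref{l3.2}. Also $\La g,h\Ra_2=0$, whence $\La g,Ph\Ra_2=-\La Qg,Qh\Ra_2$. Therefore
\begin{equation}\label{3.3}
0\le M\|Qg\|_2^2+M\|Ph\|_2^2+2\re\La Qg,Qh\Ra_2.
\end{equation}

We claim that $Qh$ lies in the $L^2_E$-closure of the linear space of all such functions $Qg$. It is enough to show that if $y=Qy\in L^2_E$ is orthogonal to every $Qg$, then $\La y,h\Ra_2=0$. Such a $y$ is orthogonal to every $g$, so $y\in\Hb_E$. By Lemma~\ref{l3.2}, the nonnegative function $e^{2\vf}|Py|^2$ is subharmonic in $\D$, so its means over the circles $|z|=\rho$ are nondecreasing in $\rho$. These means tend to $0$ as $\rho\to1$, because $y(\rho\,\cdot)\to y$ in $L^2_E$, $P(\rho\,\cdot)\to P$ uniformly, and $Py=0$ on $\T$. Hence $Py=0$ in $\D$. By \eqref{1.3}, $\La y,h\Ra_2=\sum_j\La y(\la_j),e_j\Ra=0$, which proves the claim.

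We may now let $Qg\to-Qh/M$ in \eqref{3.3}. The result is $0\le M\|Ph\|_2^2-M^{-1}\|Qh\|_2^2$.
\end{proof}

\subsection{Proof of Theorem \ref{t3.1}}

By (A3) it suffices to prove \eqref{3.1} for a finite sum $x=\sum_ju_j$, where $Tu_j=\la_ju_j$ and $\la_j\in\D$. Then $h_x(z)=\sum_jDu_j/(1-\la_j\bar z)$ is antianalytic in a neighborhood of $\overline\D$. For a function $f$, write $f^{(r)}(z):=f(rz)$.

Fix $r$ with $\max_j|\la_j|<r<1$. Let $\psi:=\vf*\eta+|z|^2$, where $\eta$ is a nonnegative mollifier. Since $|\p P|^2$ is continuous, a sufficiently concentrated $\eta$ gives
\[
\Delta\psi\ge|\p P|^2*\eta+1\ge|\p P|^2,\qquad0\le\psi\le K+1
\]
in a neighborhood of $r\overline\D$. Together with \eqref{1.1}, this shows that the pair $P^{(r)},\psi^{(r)}$ satisfies the hypotheses of Lemma~\ref{l3.3} with $M=C-1$. The function $h_x^{(1/r)}$ has the form required there, with points $\la_j/r$ and vectors $Du_j\in\ran P^{(r)}(\la_j/r)$. Hence
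\[
\|h_x^{(1/r)}\|_2\le C\|P^{(r)}h_x^{(1/r)}\|_2\le C\|P^{(r)}h_x^{(r)}\|_2+C\|h_x^{(1/r)}-h_x^{(r)}\|_2.
\]
On the other hand, Lemma~\ref{l1.3} gives
\[
r^k\|P^{(r)}h_x^{(r)}\|_2=\|P^{(r)}h_{T^{*k}x}^{(r)}\|_2\le\|h_{T^{*k}x}\|_2=\|T^{*k}x\|.
\]
Keep $x$ and $k$ fixed and let $r\to1$. Both $h_x^{(1/r)}$ and $h_x^{(r)}$ tend to $h_x$ uniformly on $\T$, and $\|h_x\|_2=\|x\|$. This proves \eqref{3.1}.

We finish with the classical renorming argument of B.~Sz.-Nagy \cite{SN}. The operators $T^kT^{*k}$ decrease, so they converge strongly to $R^2$ for some $R\ge0$. By \eqref{3.1} we have $C^{-1}I\le R\le I$, and clearly $TR^2T^*=R^2$. Hence $V:=RT^*R^{-1}$ is an isometry. Its adjoint is $V^*=R^{-1}TR$, so $V^{*k}\to0$ strongly by Lemma~\ref{l1.3}, and $\dim\ker V^*=\dim\ker T$.

By the Wold decomposition \cite[Ch.~I, Theorem~1.1]{SNF}, an isometry $V$ with $V^{*k}\to0$ strongly is unitarily equivalent to multiplication by $z$ on $H^2_{\ker V^*}$. Thus $V^*=US^*_{\ker T}U^{-1}$ for a unitary $U$, and we take $A=RU$. \qed

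\medskip

The proof of Theorem~\ref{t0.1} is complete.

\section{Connection with a theorem of S.~Treil and B.~D.~Wick}\label{s4}

The main theorem of \cite{TW} states that, under the hypothesis of Theorem~\ref{t3.1}, there is a bounded analytic function whose values are projections onto $\ran P(z)$. Its proof has two parts. First, a Hankel form in the functions $Qg$ and $Ph$ is estimated by means of Green's formula and Carleson-type embedding lemmas. Second, the generalized Nehari theorem of S.~Treil and A.~Volberg turns this estimate into an $H^\infty$ function. In \cite{KT} one then factors that function into inner and outer parts, and checks that a Toeplitz operator built from the inner part is an isomorphism onto the model space of $T$.

Lemma~\ref{l3.2} corresponds to the first part. Integrating it as in the proof of Lemma~\ref{l3.3} and using homogeneity, we get
\[
|\La g,Ph\Ra_2|\le M\|Qg\|_2\|Ph\|_2\qquad\text{if }g(0)=0.
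\]
Up to notation and the value of the constant, this is the Treil--Wick estimate, and the choice of the functions $Qg$ and $Ph$ is theirs. It descends from T.~Wolff's proof of the corona theorem (see \cite[Ch.~VIII]{G}) and from the work of B.~Berndtsson and M.~Andersson on $\db$-equations, and the exponential weight is a device of A.~Uchiyama; see \cite{TW2} for this history. Our contribution at this point is to replace the chain of integral estimates by a completion of squares.

The other steps just listed are not needed here. Similarity is a statement about $L^2$ norms, and the density argument of Lemma~\ref{l3.3} together with the identity \eqref{1.4} leads from the $L^2$ estimate directly to \eqref{3.1}. No bounded analytic projection, left inverse or frame has to be constructed along the way.

\end{document}
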